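\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\SE}{\mathcal S(E)}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{\bf Universal chaos of unforced soliton systems\\
and faithful Lax pairs for chaotic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the unforced Korteweg--de Vries (KdV) equation on the line
contains exact copies of finite dimensional dynamical systems. A compact
invariant set of a locally Lipschitz ordinary differential equation is
topologically conjugate, without change of time, to a set of bounded KdV
solutions if and only if its set of equilibria embeds in $\R^3$. The same holds
with $\R^4$ for the defocusing nonlinear Schr\"odinger (NLS) equation with a
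suitable constant potential. The solutions are real analytic and stay uniformly
close to a constant. In particular, the Lorenz attractor lies in both equations,
and in the Davey--Stewartson (DS) and asymmetric Nizhnik--Novikov--Veselov (ANNV)
systems with a mean field that is a fixed local function of the wave. It also
has a $2\times2$ Lax representation, with a spectral parameter, that is
equivalent to the flow.
\end{abstract}

Solitons and chaos are commonly taken as the marks of two opposite kinds of
nonlinear system. Lou, Tang and Zhang \cite{LTZ} questioned this division by
finding the Lorenz system inside the integrable DS and ANNV equations, and their
method has since been applied to many (2+1)-dimensional models \cite{later}. It
rests on the arbitrary lower dimensional functions in the general solution. A
Lorenz orbit is put in place of such a function, and the part of the mean field
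that the equation leaves undetermined is adjusted to fit. That part acts as an
external, time dependent potential, and the formulas for it are in general
singular at the turning points of the orbit. This leaves open whether an
integrable equation can produce a prescribed chaotic motion from its initial data
alone.

Other kinds of irregular behavior are known. There is evidence of sensitive
dependence in the scattering map \cite{NPS} and of irregular solutions of boundary
value problems \cite{AK}. The KdV flow with white noise data \cite{KMV} has
recently been proved to be mixing \cite{ZL}. That result concerns one invariant
measure, carried by distributions, and does not prescribe the dynamics. Broad
classes of prescribed flows were embedded in nonlinear wave equations by Tao
\cite{Tao}, but there the nonlinearity is designed for the flow and integrability
is not required.

In this letter we show that neither arbitrary functions nor a second space
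dimension are needed, and we determine which flows of ordinary differential
equations occur. Our two examples are
\begin{gather}
u_t+u_{xxx}-6uu_x=0,\label{kdv}\\
iq_t+\tfrac12q_{xx}-|q|^2q+2\kappa^2q=0,\qquad\kappa>0.\label{nls}
\end{gather}
Give $C^\infty(\R)$ the topology of locally uniform convergence of all
derivatives. We say that a flow $\varphi_t$ on a compact metric space $X$ is
\emph{realized} by one of these equations if there is a continuous injective map
$p\mapsto u_p$ from $X$ to $C^\infty(\R)$ such that $u_{\varphi_tp}(x)$ is a
solution for every $p$, and each derivative of $u_p(x)$ is bounded uniformly in
$x$ and $p$. Such a map is a topological conjugacy onto its image. Bounded
solutions of \eqref{kdv} are determined by their initial data \cite{CKV}, so no
freedom is left after $t=0$.

\medskip\noindent
{\bf Theorem.} {\it Suppose that $X$ has finite covering dimension and that the
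periods of its nonstationary periodic orbits have a positive lower bound. Let
$X_0$ be the set of equilibria.

{\rm(i)} The flow is realized by \eqref{kdv} if and only if $X_0$ embeds
topologically in $\R^3$.

{\rm(ii)} It is realized by \eqref{nls} for some $\kappa$ if and only if $X_0$
embeds topologically in $\R^4$.

\noindent When the condition holds, for every large $\kappa$ there is a
realization by real analytic solutions with
$\sup_{x,t}|u+\frac23\kappa^2|\le C/\kappa$, respectively
$\sup_{x,t}|q|\le C/\kappa$. The constant $C$ and the threshold for $\kappa$
depend only on the dimension and the period bound.}
\medskip

The hypotheses hold for every compact invariant set of a locally Lipschitz vector
field on $\R^n$, because a Lipschitz constant $L$ forces all periods to be at
least $2\pi/L$ \cite{Yorke}. The necessity is immediate: a stationary solution of
\eqref{kdv} is determined by $(u,u_x,u_{xx})(0)\in\R^3$, and one of \eqref{nls} by
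$(q,q_x)(0)\in\C^2$. For the sufficiency we establish three statements. Statement
(A) provides a compact phase space of global solutions, (B) places all small
band-limited signals in that space, and (C) turns the flow on $X$ into signals.
The main step is (B).

We begin with the phase space. It is a space of reflectionless Dirac operators,
known from the work of Lundina and Marchenko \cite{LM} and described by
holomorphic functions by Remling and Zeng \cite{RZ}; we derive the facts that we
need. For a function of the spectral parameter $k$ write
$A^*(k)=\overline{A(\bar k)}$. For a matrix write $A^\sharp=\sigma_1A^*\sigma_1$,
where $*$ acts on each entry and $\sigma_1$ is the first Pauli matrix. Let
$\sigma=\operatorname{diag}(1,-1)$. Given $w=\sum_{n\ge1}w_nk^{-n}$, analytic near
infinity, and a real polynomial $b$, set
\begin{equation}
W=\begin{pmatrix}1&w\\w^*&1\end{pmatrix},\qquad M=iW\sigma W^{-1},\qquad
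V=V_b=(bM)_+ ,\label{M}
\end{equation}
where $(\ )_+$ is the polynomial part at infinity. Both $M$ and $V$ are traceless
and $\sharp$-invariant. The Lax equation $\dot M=[V,M]$ of the AKNS hierarchy
\cite{AKNS} says that $V$ transports the eigenlines of $M$. It is therefore
equivalent to
\begin{equation}
\dot w=V_{12}+2V_{11}w-V_{21}w^2.\label{ric}
\end{equation}
For a finite union $E$ of compact real intervals, let $\SE$ be the set of
functions $w$ analytic on $(\C\cup\{\infty\})\setminus E$ with $|w|<1$ and
$w(\infty)=0$. By Montel's theorem it is compact under locally uniform
convergence.

\medskip\noindent
{\bf(A)} {\it For each real polynomial $b$, equation \eqref{ric} defines a
complete flow on $\SE$. These flows commute.}
\medskip

To see this, take $R$ with $E\subset[-R/2,R/2]$, and let $\mathcal E$ be the Banach
space of bounded analytic functions on $|k|>R$ that vanish at infinity. The right
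side of \eqref{ric} is zero if $V$ is replaced by $bM$, since $(w,1)^T$ is an
eigenvector of $M$. So $V$ may be replaced by $V-bM=O(1/k)$, and \eqref{ric} is a
real analytic vector field on the open unit ball of $\mathcal E$. By the Schwarz
lemma $\SE$ lies in the closed ball of radius $1/2$. Hence solutions starting in
$\SE$ exist for a uniform time.

Along such a solution solve $\dot Y=VY$, $Y(0)=I$. The matrix $Y$ is entire in
$k$ and belongs to $SU(1,1)$ for real $k$, and
\[
w(t)=\frac{Y_{11}w(0)+Y_{12}}{Y_{21}w(0)+Y_{22}} .
\]
For a uniformly short time the denominator stays away from zero on
$\{|k|\le2R\}\setminus E$. This formula then continues $w(t)$ to the complement of
$E$, with $\limsup|w(t)|\le1$ at $E$. The maximum principle gives $w(t)\in\SE$, and
repeating the step gives completeness. Finally, if $\partial_b$ is the derivative
along the $b$-flow, then $\partial_bV_c=[V_b,cM]_+$. Separating polynomial parts gives
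$\partial_bV_c-\partial_cV_b-[V_b,V_c]=[bM,cM]_+=0$, so the flows commute. This
proves (A).

Let $x$ be the time of the flow with $b=k$, and put $q=-2iw_1$. Then \eqref{ric}
reads
\begin{equation}
w_x=q+2ikw-\bar qw^2.\label{x}
\end{equation}
Comparing coefficients shows that each $\partial_x^jq$ is a polynomial in the
$w_n$ and their conjugates, and that each $w_n$ is a differential polynomial in
$q,\bar q$. For instance,
\begin{equation}
q_x=4w_2,\qquad q_{xx}=8iw_3+|q|^2q.\label{jets}
\end{equation}
So $w\mapsto q(\cdot)$ is a continuous injection of $\SE$ into $C^\infty(\R)$, with
uniform bounds on every derivative. Shrinking a contour onto $E$ gives, more
precisely,
\begin{equation}
|w_n|\le\frac1\pi\int_E|k|^{n-1}dk.\label{size}
\end{equation}
If $t$ is the time of the $b$-flow, then $q(x,t)$ is real analytic, and by the Lax
equation $q_t$ is $2i$ times the coefficient of $k^{-1}$ in $bM_{12}$. From
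\eqref{M} and \eqref{x},
\[
M_{12}=\frac{-2iw}{1-ww^*}=\frac qk+\frac{q_x}{2ik^2}+\frac{2|q|^2q-q_{xx}}{4k^3}
+\frac{6|q|^2q_x-q_{xxx}}{8ik^4}+\cdots .
\]
Thus $b=\kappa^2-k^2$ gives \eqref{nls}. For real $q$, the choice
$b=4k^3-4\kappa^2k$ gives
\begin{equation}
q_t+q_{xxx}-6q^2q_x+4\kappa^2q_x=0.\label{mkdv}
\end{equation}

We now prescribe the time dependence. Let $b$ have degree $m$ and $m$ simple real
zeros. Let $\Omega>0$ be such that all critical values of $b$ exceed $3\Omega$ in
modulus, and take $E=\{k\in\R:|b(k)|\le\Omega\}$. A \emph{signal} is a bounded
continuous function of $t$ whose Fourier transform is supported in
$[-\Omega,\Omega]$. Let $\mathcal B_\delta$ be the set of $\C^m$-valued signals
$F=(F_j)$ with $\|F\|_\infty\le\delta$, with the topology of locally uniform
convergence.

\medskip\noindent
{\bf(B)} {\it For small $\delta$ there is a continuous injective map
$J:\mathcal B_\delta\to\SE$ that carries the time shift to the $b$-flow. The
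solution that starts from $J(F)$ satisfies, uniformly in $t$,}
\begin{equation}
q(0,t)=\sum_jF_j(t)+O(\|F\|_\infty^2).\label{trace}
\end{equation}

Multiplying $b$ by a constant only changes the unit of time, so in the proof we
take $\Omega=1/2$ and write $\zeta=2b(k)$. Over the disc $|\zeta|\le3$ this map has
$m$ analytic inverse branches $k_j(\zeta)$, each real for real $\zeta$. Hence
$|\im k|\le C|\im\zeta|$ there. The contour $\Gamma=\{|\zeta|=1\}$ consists of $m$
closed curves $\Gamma_j$, and we enlarge $R$ so that they lie in $|k|<R/2$. Put
\[
s=1-\zeta^2,\qquad d=|\im\zeta|,\qquad\text{so that } |s|=2d\text{ on }\Gamma .
\]
Let $\A$ be the Banach algebra of bounded continuous functions of
$(t,k)\in\R\times\Gamma$ that are $\frac12$-H\"older in $k$, uniformly in $t$. Let
$C_+$ be the Cauchy projection onto functions analytic inside $\Gamma$, and
$C_-=I-C_+$ the projection onto functions analytic outside and zero at infinity.
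They commute with $*$ and are bounded on $\A$ by the Plemelj--Privalov theorem.

The plan is to solve a forced Riccati equation on $\Gamma$ and then to remove the
force by a gauge transformation. The difficulty is that $\Gamma$ must cross the
real axis, where the equation is resonant. We switch the force off at the
crossings by a power of $s$, and we cancel the nonlinear frequency shift by a
counterterm $\eta$.

Call $\eta\in\A$ \emph{admissible} if $\|\eta\|\le1$ and $|\im\eta|\le d/2$, and
put $\theta=\zeta+\eta$. Where $d>0$, the function $\im\theta$ has the sign of
$\im\zeta$ and modulus at least $d/2$. So for bounded continuous $g$ the equation
$\dot y=i\theta y+g$ has exactly one bounded solution, and
$\sup_t|y|\le(2/d)\sup_t|g|$. For $A\in\A$ let $y=P_\eta A$ be this solution with
$g=s^2A$, and let $y=0$ where $d=0$. Then $|y|\le8d\|A\|$. If $d(k)\ge d(k')$, the
difference $y(k)-y(k')$ solves the equation at $k$ with
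\[
g=i\big(\theta(k)-\theta(k')\big)y(k')+(s^2A)(k)-(s^2A)(k')
=O\big(d(k)\,|k-k'|^{1/2}\|A\|\big).
\]
The factor $d(k)$ cancels the loss $2/d(k)$. This proves the first of the
relations
\begin{equation}
\|P_\eta A\|\le C\|A\|,\qquad
s^2(P_\eta-P_{\eta'})=iP_\eta(\eta-\eta')P_{\eta'} ,\label{P}
\end{equation}
and the second follows by subtracting the equations for $\eta$ and $\eta'$.

Let $f_j:\R\to\C$ be continuous with $|f_j|\le\varepsilon$, and let $f\in\A$ equal
$f_j(t)$ on $\Gamma_j$. We look for $a$ in the unit ball of $\A$ such that
\begin{equation}
a=s^2P_\eta(f-\bar fa^2),\qquad\eta=-C_+h,\qquad h=is^4(\bar fa-fa^*).\label{fix}
\end{equation}
Note that $h^*=h$, and so $\eta^*=\eta$. Writing $h=sh_1$, we have
\[
C_+h=s\,C_+h_1+\frac1{2\pi i}\oint_\Gamma\frac{s(z)-s(k)}{z-k}\,h_1(z)\,dz .
\]
The last term is a polynomial in $k$ with coefficients $O(\varepsilon)$. It is
$*$-invariant because the other two terms are, so its coefficients are real.
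Therefore $|\im\eta|\le C\varepsilon d$, and $\eta$ is admissible for small
$\varepsilon$. By \eqref{P}, the right side of the first equation in \eqref{fix} has
size $O(\varepsilon)$ and Lipschitz constant $O(\varepsilon)$ in $a$. So \eqref{fix}
has a unique solution $a=O(\varepsilon)$, which is Lipschitz in $f$. Moreover
\begin{equation}
a-s^2P_0f=iP_\eta(\eta P_0f)-s^2P_\eta(\bar fa^2)\label{rem}
\end{equation}
has Lipschitz constant $O(\varepsilon)$ as a function of $f$.

The solution satisfies $\dot a=i\theta a+s^4(f-\bar fa^2)$. The right side is
bounded in the H\"older norm, so $a$ is continuous in $t$ in that norm. The right
side is then continuous too, and $a$ is $C^1$ in $t$ in that norm. In matrix form
the equation is $\dot W^0=V^0W^0-W^0\Theta$, where
\[
W^0=\begin{pmatrix}1&a\\a^*&1\end{pmatrix},\quad
V^0=\begin{pmatrix}\frac i2\theta&s^4f\\s^4\bar f&-\frac i2\theta\end{pmatrix},\quad
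\Theta=\begin{pmatrix}\frac i2\theta+s^4fa^*&0\\0&-\frac i2\theta+s^4\bar fa\end{pmatrix}.
\]
The matrix $V^0$ is analytic inside $\Gamma$. By the choice of $\eta$, the
traceless part of $\Theta$ is
\begin{equation}
\tfrac i2(\theta+h)\sigma=i\big(b+\tfrac12C_-h\big)\sigma,\label{Theta}
\end{equation}
which is analytic outside $\Gamma$ and equals $ib\sigma+O(1/k)$.

Next we factorize $W^0$, as in the dressing method \cite{ZS}. Put $K=W^0-I$, solve
$G=I-C_+(GK)$ by a Neumann series, and set
\[
\Phi=GW^0=I+C_-(GK).
\]
The matrices $G$ and $\Phi$ are $\sharp$-invariant, $C^1$ in $t$, and equal to
$I+O(\varepsilon)$. By the maximum principle, $G$ is analytic and invertible inside
$\Gamma$ and $\Phi$ is so outside. Define $w=\Phi_{12}/\Phi_{22}$. Then
$w^*=\Phi_{21}/\Phi_{11}$, so the matrix $M$ of \eqref{M} is
$i\Phi\sigma\Phi^{-1}$. On $\Gamma$,
\begin{equation}
\dot GG^{-1}+GV^0G^{-1}=\dot\Phi\Phi^{-1}+\Phi\Theta\Phi^{-1}.\label{gauge}
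\end{equation}
Take traceless parts. The left side continues analytically to the inside. By
\eqref{Theta}, the right side continues to the outside and equals $bM+O(1/k)$. By
the theorems of Morera and Liouville, both sides equal $V=(bM)_+$. As $\Theta$
commutes with $\sigma$, equation \eqref{gauge} now gives $\dot M=[V,M]$. Thus
$w(t)$ solves the \emph{unforced} equation \eqref{ric} in $\mathcal E$ for all $t$.

To obtain a solution for all $x$, we must show that $w(t)\in\SE$. The coefficients
of the polynomial $V-ib\sigma$ are $O(\varepsilon)$. Fix $k$ with $|\zeta|<2$, and
regard \eqref{ric}, with this $V(t,k)$, as an equation for a number $z(t)$. Since
$V^\sharp=V$, on the circle $|z|=1$ we have
\[
\tfrac12\partial_t|z|^2=2\re V_{11}+\re\big[(V_{21}(\bar k)-V_{21}(k))z\big]
=-\im\zeta+O(\varepsilon d).
\]
Suppose $\im\zeta>0$. Then each unit time step maps the unit disc into a smaller
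disc, independent of $t$, and so contracts the hyperbolic metric by a fixed
factor. Let $z_T(t,k)$ be the solution that vanishes at time $t-T$. It is analytic
in $k$ and bounded by $1$ on $\{|\zeta|<2,\ \im\zeta>0\}$. Where also $|\zeta|>1$,
the function $w(\cdot,k)=O(\varepsilon)$ is another solution, so $z_T\to w$ as
$T\to\infty$. By Vitali's theorem $z_T$ converges on all $m$ half discs and
continues $w$ to them, with $|w|\le1$. For $\im\zeta<0$ we reverse time. The only
points not covered are those of $E$, so $w(t)\in\SE$.

It remains to recover the signal from $w$. Put
\[
\lambda_j(w)=-\frac1\pi\oint_{\Gamma_j}w\,dk,\qquad\text{so that}\quad
\sum_j\lambda_j(w)=q .
\]
The function $w-C_-a$ is real analytic in $a$ and vanishes to second order at
$a=0$. Together with \eqref{rem}, this shows that
\begin{equation}
w=C_-s^2P_0f+N(f),\qquad N(0)=0,\qquad
\|N(f)-N(f')\|\le C\varepsilon\|f-f'\|.\label{lin}
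\end{equation}
The map $f_j\mapsto\lambda_j(C_-s^2P_0f)$ is convolution with an integrable
kernel. On $e^{i\omega t}$ it acts as multiplication by
\[
\mu_j(\omega)=\frac1{\pi i}\oint_{|\zeta|=1}
\frac{(1-\zeta^2)^4k_j'(\zeta)}{\zeta-\omega}\,d\zeta
=2(1-\omega^2)^4k_j'(\omega)\ne0\qquad(|\omega|<1).
\]
Choose a real even $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $[-\frac12,\frac12]$.
Given $F\in\mathcal B_\delta$, obtain $f_j$ by applying the Fourier multiplier
$\chi/\mu_j$ to $F_j$, and define $J(F)=w(0)$. By \eqref{lin},
$\lambda_j(w(t))=F_j(t)$ up to a remainder that vanishes at $F=0$ and has Lipschitz
constant $O(\delta)$ in the supremum norm. This gives \eqref{trace}. If
$J(F)=J(F')$, the two solutions $w(t)$ agree for all $t$. Then
$\|F-F'\|_\infty\le C\delta\|F-F'\|_\infty$, and $F=F'$ for small $\delta$.

The construction commutes with time shifts, by uniqueness in \eqref{fix}. On
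bounded sets, products, convolutions with integrable kernels, $C_\pm$ and
$(\eta,A)\mapsto P_\eta A$ are all continuous for locally uniform convergence on
$\R\times\Gamma$. (For $P_\eta$, use the bound $8d\|A\|$ where $d$ is small and the
exponential decay of the kernel elsewhere.) Our iterations converge uniformly in
$F$, so $J$ is continuous. This proves (B).

For KdV we also need real solutions. Let $b$ be odd, and number the branches so
that $k_{-j}(\zeta)=-k_j(-\zeta)$. The involution
$A^\circ(k)=\overline{A(-\bar k)}$ commutes with $*$ and $C_\pm$, fixes $s$, and
changes the sign of $\zeta$. If $F_{-j}=\bar F_j$, then $f^\circ=f$, because
$\mu_{-j}(\omega)=\mu_j(-\omega)$ is real. In that case $(a^\circ,-\eta^\circ)$ also
solves \eqref{fix}, so $a^\circ=a$ and $w^\circ=w$. Equation \eqref{x} preserves
this symmetry, which makes $w_1$ imaginary. Hence $q(x,t)$ is real.

We turn to the encoding of the flow. The next statement is a band-limited version
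of the Bebutov--Kakutani theorem. Its proof uses the classical tools of local
sections and Baire category, as in \cite{GJT}. The use of band-limited signals in
embedding problems is due to Gutman and Tsukamoto \cite{GT}, and for flows to
Gutman and Jin \cite{GJ}.

\medskip\noindent
{\bf(C)} {\it Let $X$ be as in the Theorem, and let $\iota:X_0\to\R^r$, $r\ge2$, be
an embedding. There is an $\Omega$, depending only on the dimension and the period
bound, and a continuous injective map from $X$ to the $\R^r$-valued signals of norm
at most $1$ that carries $\varphi_t$ to the time shift.}
\medskip

Let $\dim X\le n$ and $N=2n+1$. Choose $\ell>0$ so that, with $T=2N\ell$, all
periods exceed $3T$. By dilation, choose a real Schwartz function $\psi$ with
$\int\psi=1$, with $\int_{|t|>\ell/2}|\psi|\le1/4$, and with Fourier transform
supported in some $[-\Omega,\Omega]$. For real $g\in C(X)$ put
\[
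Sg(p)=\int\psi(t)\,g(\varphi_tp)\,dt .
\]
Then $t\mapsto Sg(\varphi_tp)$ is a signal, the \emph{$g$-signal of $p$}, and $Sg=g$
on $X_0$. Call a compact set $\Sigma$ \emph{$\tau$-thin} if
$\varphi_t\Sigma\cap\Sigma=\emptyset$ for $0<t\le\tau$.

Let $\Sigma$ be $\ell$-thin and $e\in C(\Sigma)$. By Tietze's theorem there is a $g$
with $\|g\|=\|e\|$ that vanishes on $X_0$ and satisfies $g(\varphi_tp)=e(p)$ for
$p\in\Sigma$, $|t|\le\ell/2$. Then $|Sg-e|\le\|e\|/2$ on $\Sigma$. By iteration,
$g\mapsto Sg|_\Sigma$ maps the functions vanishing on $X_0$ onto $C(\Sigma)$.

If $\Sigma$ is $T$-thin, the sets $\varphi_{2j\ell}\Sigma$, $1\le j\le N$, are
disjoint and their union is $\ell$-thin. So on the complete space of functions $g$
with given values on $X_0$, the map
\[
g\mapsto(Sg\circ\varphi_{2j\ell})_{j=1}^N\in C(\Sigma,\R^N)
\]
is surjective, and therefore open. By the Menger--N\"obeling theorem \cite{HW}, the
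injective maps form a dense $G_\delta$ in $C(\Sigma,\R^{2n+1})$. Baire's theorem now
gives the following.

\smallskip\noindent
$(\dagger)$ For any countable family of $T$-thin sets, there is a $g$ with
prescribed continuous values on $X_0$ such that distinct points of any one set of
the family have distinct $g$-signals.
\smallskip

Thin sets are obtained as follows. Let $H\in C(X)$ have a continuous derivative
$\dot H$ along the flow. Each set $\{H=\rho,\ |\dot H|\ge1/l\}$, with
$\rho\in\mathbb Q$ and $l\in\mathbb N$, is $\tau$-thin for some $\tau>0$. Every
orbit on which $H$ is not constant meets one of these sets. Intersecting them with
finite unions of closed balls from a countable base gives a countable family
$\mathcal F(H)$. By the compactness of $[\tau,T']$, any finite $T'$-thin subset of
$\{H=\rho,\ |\dot H|\ge1/l\}$ lies in a $T'$-thin member of $\mathcal F(H)$.

First let $H$ run over the functions $\int_0^{1/j}g\circ\varphi_t\,dt$, with
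$j\in\mathbb N$ and $g$ in a countable dense subset of $C(X)$. A nonstationary point
is $3T$-thin, so we obtain countably many $3T$-thin sets $\Sigma$ that together meet
every nonstationary orbit. The sets $\Sigma\cup\varphi_{2T}\Sigma$ are $T$-thin.
Applying $(\dagger)$ to them gives $g_1$, equal to $\iota_1$ on $X_0$, for which no
nonstationary point has a constant signal. Next apply $(\dagger)$ to the $T$-thin
members of $\mathcal F(Sg_1)$. This gives $g_2$, equal to $\iota_2$ on $X_0$. Let
$g_3,\dots,g_r$ be any continuous extensions of $\iota_3,\dots,\iota_r$.

Suppose that $p\ne p'$ have the same $g_i$-signal for every $i$. If one of them is
stationary, so is the other, and this contradicts the injectivity of $\iota$. So
neither is stationary. If $p'=\varphi_\tau p$ with $|\tau|\le T$, the signals are
$\tau$-periodic, and we replace $p'$ by $\varphi_{j\tau}p$ with $j\in\mathbb Z$ and
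$T<j\tau\le2T$. In all cases $\{p,p'\}$ is now a $T$-thin set of two points. Their
common $g_1$-signal is not constant. So after a common time shift both lie in one
set $\{H=\rho,\ |\dot H|\ge1/l\}$ with $H=Sg_1$, and hence in one $T$-thin member
of $\mathcal F(Sg_1)$. Their $g_2$-signals then differ, a contradiction.
Multiplying the $g_i$ by a small constant completes the proof of (C).

We can now prove the Theorem. Take $\Omega$ from (C). For $b=\kappa^2-k^2$ and for
$b=4k^3-4\kappa^2k$, the hypothesis of (B) holds when $\kappa$ is large, and
$E\subset[-2\kappa,2\kappa]$.

In the first case the signals take values in $\C^2=\R^4$. Composing (C), multiplied
by $\delta$, with $J$ and with $w\mapsto q$ realizes $X$ in \eqref{nls}. The length
of $E$ is $O(\Omega/\kappa)$, so \eqref{size} gives $q=O(\Omega/\kappa)$. This
proves (ii).

In the second case, write the signal from (C) as $(Z_0,Z_1)\in\R\times\C=\R^3$ and
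put
\[
F_0=\delta+\delta^2Z_0,\qquad F_1=\bar F_{-1}=\delta^2Z_1 .
\]
For small $\delta$ this realizes $X$ by real solutions of \eqref{mkdv}. By Miura's
transformation \cite{Miura},
\[
u=q_x+q^2+c,\qquad c=-\tfrac23\kappa^2,
\]
solves \eqref{kdv}. Now $E$ has length $O(\Omega/\kappa^2)$, so \eqref{jets} and
\eqref{size} give $u-c=O(\Omega/\kappa)$ for large $\kappa$.

Miura's map is not injective in general, and the constant term in $F_0$ is there to
make it so. For the constant signal $(F_{-1},F_0,F_1)=(0,\delta,0)$, the function
$s^2P_0f$ is meromorphic inside $\Gamma$, with one simple pole at $k=0$. Since
$\lambda_0=\delta$ on it, its projection by $C_-$ is $i\delta/(2k)$. By
\eqref{lin}, all our solutions therefore have $w=i\delta/(2k)+O(\delta^2)$ at $x=0$,
uniformly in $t$. By \eqref{jets},
\[
q=\delta+O(\delta^2),\qquad u-c=O(\delta^2),\qquad u_x=O(\delta^2)\qquad\text{at }x=0.
\]
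Suppose that two of these solutions, $q$ and $\tilde q$, give the same $u$ at $t=0$.
By \eqref{kdv} and analyticity they give the same $u$ for all $t$. Equation
\eqref{mkdv} can be written as
\[
q_t=-u_{xx}+2qu_x+2(u+2c)(u-c-q^2).
\]
So $\Delta=q-\tilde q$ satisfies
\[
\Delta_x=-(q+\tilde q)\Delta,\qquad
\Delta_t=\big[2u_x-2(u+2c)(q+\tilde q)\big]\Delta .
\]
At $x=0$ the bracket is $8\kappa^2\delta+O(\delta^2)$, which is positive and bounded
away from zero. As $\Delta(0,t)$ is bounded, it must vanish, and the first equation
gives $\Delta\equiv0$. This proves (i) and completes the proof of the Theorem.

Three consequences deserve attention.

First, the Theorem applies to the global attractor of the Lorenz system
\cite{Lorenz}, which has at most three equilibria. All its periodic orbits, its
topological entropy, and its invariant measures with their mixing properties are
reproduced by \eqref{kdv} and \eqref{nls}. Here (C) can be replaced by an explicit
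formula, namely the filtered orbit $\psi*p$, where $p(t)\in\R^3$ is the Lorenz
orbit. Indeed, the difference $y$ of two orbits satisfies $|\dot y|\le L|y|$, so
\[
\|y-\psi*y\|_\infty\le L\|y\|_\infty\int|t\psi(t)|\,dt ,
\]
and filtering is injective once $L\int|t\psi|<1$. In \eqref{nls} take
$F_1=\delta\,\psi*(p_1+ip_2)$ and $F_2=i\delta\,\psi*p_3$. By \eqref{trace}, if $\psi$
is narrow and then $\delta$ is small, $\delta^{-1}\re q(0,t)$ follows the Lorenz
variable $p_1(t)$ for all time to any prescribed accuracy.

Second, the chaos passes to the two models of \cite{LTZ} with no adjustable mean
field. The ANNV system
\[
u_t+u_{xxx}-3(uv)_x=0,\qquad u_x=v_y
\]
is solved by $u=v=U(x+y,t)$ for each solution $U$ of \eqref{kdv}. The DS system
\[
iu_t+\tfrac12(u_{xx}+u_{yy})+\alpha|u|^2u-uv=0,\qquad
v_{xx}-v_{yy}-2\alpha(|u|^2)_{xx}=0
\]
is solved, for each solution $q$ of \eqref{nls}, by
\[
\begin{aligned}
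u&=\alpha^{-1/2}q(x,t),&v&=2\alpha|u|^2-2\kappa^2&&(\alpha>0),\\
u&=|\alpha|^{-1/2}q(y,t),&v&=-2\kappa^2&&(\alpha<0).
\end{aligned}
\]
So these systems contain all the flows of (i) and (ii), respectively, as bounded
real analytic line waves. In each case $v$ is one fixed function of $u$ for all
orbits.

Third, each of these flows has a faithful Lax representation. The construction
assigns to $p\in X$ a $2\times2$ matrix $M(p,k)$, continuously and injectively, and
\[
\frac{d}{dt}M(p(t),k)=\big[(bM)_+,M\big]
\]
holds along orbits. Conversely, a curve $p(t)$ in $X$ that satisfies this equation
in $\mathcal E$ is an orbit, by uniqueness for \eqref{ric}. The same equation serves
for all these flows, and only the constant $\kappa$ and the set of initial matrices
depend on $X$.

In summary, the unforced KdV equation contains every compact flow of a locally
Lipschitz ordinary differential equation, subject only to an evident necessary
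condition on the equilibria. The defocusing NLS equation has the corresponding
property, and the DS and ANNV systems inherit these flows. Integrability enters
the proof in an essential way: the Lax equation removes the force, and the
invariance of $\SE$ keeps the solutions bounded in the whole $(x,t)$ plane.

The solutions are not required to decay or to be periodic in $x$, and they are
compared on bounded intervals. There is thus no conflict with the almost
periodicity in time of spatially periodic KdV solutions \cite{MT}. The conjugacy is
topological, and we make no claim about Lyapunov exponents. It remains to be seen
whether it can be made smooth, whether flows with arbitrarily short periods can be
included, and whether the focusing NLS equation is universal in the same sense.

\end{document}
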